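\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\pa}{\partial}
\newcommand{\h}{{\rm h}}
\newcommand{\nh}{\nabla_{\rm h}}
\newcommand{\Dv}{\Delta^{\rm v}}
\newcommand{\BB}{B^{0,\frac12}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Lifespan bounds for the anisotropic Navier-Stokes system]
{A short proof of the lifespan bounds for the
$3$-D anisotropic Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Navier-Stokes system with viscous coefficients
$\nu_1\geq\nu_2\geq\nu_3>0$, Hao and Liu refined Leray's lower bound on the
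lifespan of $L^p$ solutions. We derive their theorem from one observation: the
horizontal components of a gradient and the vertical component of a curl contain
no vertical derivative. This turns the system into three scalar equations to which
the same energy estimate applies. We also give short proofs of their other lifespan
theorems, with a better bound when $\nu_3=0$.
\end{abstract}

\maketitle

\noindent{\sl Keywords:} anisotropic Navier-Stokes system, lifespan,
Helmholtz decomposition

\smallskip
\noindent{\sl AMS Subject Classification:} 35Q30, 76D03

\section{Introduction}

We study how long a strong solution of the anisotropic Navier-Stokes system
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\pa_tu-\Delta_\nu u+u\cdot\nabla u=-\nabla P,\qquad(t,x)\in\R^+\times\R^3,\\
\dive u=0,\\
u|_{t=0}=u_0
\end{array}\right.
\end{equation}
must exist. Here $\Delta_\nu=\nu_1\pa_1^2+\nu_2\pa_2^2+\nu_3\pa_3^2$, the unknowns
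are the velocity $u$ and the pressure $P$, and $u_0$ is always divergence free.
Unequal coefficients model turbulent diffusion in geophysical flows.

For $\nu_1=\nu_2=\nu_3=\nu$ and $3<p\leq\infty$, Leray \cite{Leray} bounded the
lifespan $T^\star$ from below by
$c\,\nu^{\frac{p+3}{p-3}}\|u_0\|_{L^p}^{-\frac{2p}{p-3}}$. His bound remains true
for \eqref{NS} with the smallest coefficient in place of $\nu$. It then ignores the
other two, although one large coefficient can make a solution global \cite{LZ,PZ}.
The main theorem of Hao and Liu accounts for all three, and our aim is to prove it
simply.

\begin{thm}[{\cite[Theorem 1.1]{HL}}]\label{thm1}
Let $0<\nu_3\leq\nu_2\leq\nu_1$ and $u_0\in L^p$. The lifespan of the strong
solution of \eqref{NS} satisfies, with $c>0$ depending only on $p$,
\begin{align}
T^\star&\geq c\,\nu_2^{\frac p{p-3}}(\nu_1\nu_2\nu_3)^{\frac1{p-3}}
\|u_0\|_{L^p}^{-\frac{2p}{p-3}}&&\text{if }3<p<\infty,\label{finite}\\
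T^\star&\geq c\,\nu_3\|u_0\|_{L^\infty}^{-2}&&\text{if }p=\infty.\label{infinite}
\end{align}
\end{thm}

\begin{rmk}
(1) The difficulty in \eqref{finite} is the factor $\nu_2^{p/(p-3)}$: in the $L^p$
energy estimate, only horizontal derivatives may fall on the test function. The
obstacle is $\pa_3P$. In \cite{HL} the system is tested against $|u|^{p-2}u$, two
dissipation terms are tracked, and the pressure is split so that
$(-\Delta)^{-1}\pa_3^2(u^3u^3)$ can be treated separately.

We do not estimate $\pa_3P$ at all. The field $u\cdot\nabla u+\nabla P$ is a curl,
and we write it as such in the third equation only. Each component of $u$ then
solves a scalar equation whose source is a horizontal divergence; see
\eqref{scalar}. One differential inequality finishes the proof. The pressure
splitting, the Littlewood-Paley analysis and the continuity argument of \cite{HL}
are not needed.

(2) For equal coefficients, the use of an $L^p$ differential inequality to obtain
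Leray's bound is known; see Beir\~ao da Veiga \cite{BdV} and Robinson and Sadowski
\cite{RS}. The favourable structure of the equation for $u^3$ has also been used
before, for slowly varying data \cite{CHL} and for decay rates \cite{XZ}. What we
add is its combination with a componentwise $L^p$ estimate. For $p=\infty$ we use
the classical fixed point argument, as \cite{HL} does.
\end{rmk}

The other three theorems of \cite{HL} also have short proofs. We include them as
complements; Theorem \ref{thm1} does not depend on them. The first shows that
$\nu_1$ still matters when $p=\infty$.

\begin{thm}[{\cite[Theorem 1.2]{HL}}]\label{thm2}
Fix $0<\nu_3\leq\nu_2$ and $u_0\in L^\infty$ tending to $0$ at infinity. Then
$T^\star\to\infty$ as $\nu_1\to\infty$.
\end{thm}

For $\nu_3=0$, Paicu \cite{Paicu} proved local existence and uniqueness in the
space $\BB$ of Definition \ref{defB}. The lifespan was studied in \cite{LZZ,HL}.

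\begin{thm}\label{thm3}
Let $0=\nu_3<\nu_2\leq\nu_1$ and $u_0,\nabla u_0\in\BB$. For $0<\alpha<\frac12$
and $\sigma=\min\{\frac14,\frac12-\alpha\}$,
$$(T^\star)^\alpha\geq c\,\frac{(\nu_1/\nu_2)^\sigma\,\nu_2^{1-\alpha}}
{\|u_0\|_{\BB}^{1-2\alpha}\|\nabla u_0\|_{\BB}^{2\alpha}}.$$
\end{thm}

\begin{rmk}
Theorem 1.3 of \cite{HL} is this bound with $\sigma$ replaced by $\frac14$,
$\frac38-\alpha$ and $\frac14-\frac\alpha2$ on $(0,\frac18]$, $(\frac18,\frac14]$
and $(\frac14,\frac12)$ respectively. So Theorem \ref{thm3} contains it, and
improves it for $\alpha>\frac18$. In place of paraproducts we use averaged velocity
increments, a device familiar from the K\'arm\'an-Howarth-Monin relation
(see \cite{DR}).
\end{rmk}

When only one coefficient is positive, we work in
$H^{s,0}=L^2_{\rm v}(H^s_\h)$.

\begin{thm}[{\cite[Theorem 1.4]{HL}}]\label{thm4}
Let $\nu_1=\nu_2=0<\nu_3$, $s>2$ and $u_0\in H^{s,0}$. Then \eqref{NS} has a unique
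solution with $u\in L^\infty_T(H^{s,0})$ and $\pa_3u\in L^2_T(H^{s,0})$, where
$$T=c\min\bigl\{\nu_3^{1/3}\|u_0\|_{H^{s,0}}^{-4/3},\
\nu_3^3\|u_0\|_{H^{s,0}}^{-4}\bigr\}.$$
\end{thm}

\noindent{\bf Organization of the paper.} Section \ref{S2} contains definitions and
three lemmas. Section \ref{S3} treats full dissipation and Section \ref{S4} partial
dissipation. The whole proof of Theorem \ref{thm1} consists of the classical
Lemma \ref{local} and Subsection \ref{main}.

\smallskip
\noindent{\bf Notations:} The constants $c,C$, and those implicit in $\lesssim$ and
$\approx$, depend only on the exponents involved ($p$, $\alpha$, $\theta$, $s$),
never on the $\nu_k$ or on $u_0$. The labels $\h$ and ${\rm v}$ refer to
$(x_1,x_2)$ and to $x_3$. We write $\PP$ for the Leray projector and $L^q_T(X)$ for
$L^q(0,T;X)$.

\section{Function spaces and auxiliary lemmas}\label{S2}

We use three textbook facts on $\R^3$.
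\begin{itemize}
\item The operators $(-\Delta)^{-1}\pa_i\pa_j$ are bounded on $L^p$ for
$1<p<\infty$.
\item Ladyzhenskaya's inequality:
$\|f\|_{L^4}^4\lesssim\|f\|_{L^2}\|\nabla f\|_{L^2}^3$.
\item Oseen's bound: $e^{t\Delta}\PP\dive$ is convolution with a kernel bounded by
$C(\sqrt t+|x|)^{-4}$; see \cite[Chapter 11]{LR}.
\end{itemize}

When all $\nu_k$ are positive, a {\sl strong solution} with data in $L^p$ is a
solution of
\begin{equation}\label{mild}
u=e^{t\Delta_\nu}u_0-Q(u,u),\qquad
Q(v,w)(t)=\int_0^te^{(t-t')\Delta_\nu}\PP\dive(v\otimes w)(t')\,dt',
\end{equation}
that belongs to $L^\infty_T(L^p)$ for every $T<T^\star$.

\begin{lem}\label{local}
Let $0<\nu_3\leq\nu_2\leq\nu_1$, $3<p\leq\infty$ and $u_0\in L^p$. There is a
unique maximal strong solution, and
\begin{equation}\label{leray}
(T^\star)^{\frac12-\frac3{2p}}\geq
c\,\nu_3^{\frac12+\frac3{2p}}\|u_0\|_{L^p}^{-1}.
\end{equation}
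If $T^\star<\infty$, then $\|u(t)\|_{L^p}\to\infty$ as $t\to T^\star$. If
$p<\infty$, then $u\in C([0,T^\star);L^p)\cap C^1((0,T^\star);W^{k,p})$ for all $k$.
\end{lem}

\begin{proof}
Write $e^{t\Delta_\nu}=e^{t(\Delta_\nu-\nu_3\Delta)}e^{t\nu_3\Delta}$. The first
factor is convolution with a probability measure, so Oseen's bound and Young's
inequality give
\begin{equation}\label{oseen}
\|e^{t\Delta_\nu}\PP\dive F\|_{L^p}\lesssim
(\nu_3t)^{-\frac12-\frac3{2p}}\|F\|_{L^{p/2}}.
\end{equation}
Hence the right side of \eqref{mild} is a contraction of the ball of radius
$2\|u_0\|_{L^p}$ in $L^\infty_T(L^p)$, and in $C([0,T];L^p)$ if $p<\infty$, as soon
as $\nu_3^{-\frac12-\frac3{2p}}T^{\frac12-\frac3{2p}}\|u_0\|_{L^p}\leq c$. This
gives existence and \eqref{leray}. Uniqueness follows from \eqref{oseen} on short
intervals, and the blow-up of the norm from \eqref{leray} with initial time $t$.

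Smoothness is the usual parabolic bootstrap. Let $p<\infty$ and
$0<\varepsilon<1-\frac3p$. Putting $\varepsilon$ more derivatives on the left of
\eqref{oseen} costs a factor $(\nu_3t)^{-\varepsilon/2}$, which keeps the
singularity integrable. Multiplication maps $H^{s,p}\times H^{s,p}$ to $H^{s,p/2}$
for $s\geq0$, by Leibniz' rule and interpolation. So \eqref{mild}, started at
positive times, improves $u\in C((0,T^\star);H^{s,p})$ to
$u\in C((0,T^\star);H^{s+\varepsilon,p})$. Iterate, and read off $\pa_tu$ from the
equation.
\end{proof}

The rest of this section serves only Section \ref{S4}.

\begin{defi}\label{defB}
Let $\Dv_j$, $j\in\Z$, be the homogeneous dyadic blocks in the variable $x_3$. The
space $\BB$ consists of the distributions $f=\sum_j\Dv_jf$ with
$\|f\|_{\BB}=\sum_j2^{j/2}\|\Dv_jf\|_{L^2}<\infty$. For $\nu_3=0$, a strong solution
on $[0,T]$ is a solution $u\in C([0,T];\BB)$ with
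$\sum_j2^{j/2}\|\Dv_j\nh u\|_{L^2_T(L^2)}<\infty$.
\end{defi}

We set $[f]=\|f\|_{L^\infty_{\rm v}(L^2_\h)}$, so that $[f]\lesssim\|f\|_{\BB}$ by
Bernstein's inequality. For $z\in\R$ let $\tau f(x,z)=f(x+ze_3)$ and
$\delta f=\tau f-f$, and put
$$\phi_j(z)=\frac{2^j}{(1+4^jz^2)^2},\qquad
|f|_j^2=\iint|\delta f|^2\phi_j\,dx\,dz.$$
The weight is chosen so that $|z\phi_j'|\leq4\phi_j$.

\begin{lem}\label{norm}
For $f\in\BB$ we have $\|\Dv_jf\|_{L^2}\lesssim|f|_j$ and
$\sum_j2^{j/2}|f|_j\approx\|f\|_{\BB}$.
\end{lem}

\begin{proof}
Since $\int|e^{iz\xi_3}-1|^2\phi_j\,dz\approx\min\{4^{-j}\xi_3^2,1\}$, Plancherel's
theorem gives
$\|\Dv_jf\|_{L^2}\lesssim|f|_j\lesssim
\sum_\ell\min\{2^{\ell-j},1\}\|\Dv_\ell f\|_{L^2}$.
Multiply by $2^{j/2}$ and sum.
\end{proof}

The case $\theta=\frac12$ of the next lemma is due to Cao and Wu \cite{CW}.

\begin{lem}\label{product}
Let $\frac12\leq\theta<1$, and let $\|\cdot\|$ be the norm of $L^2(\R^2)$. Then
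$$\|ab\|\lesssim\|a\|^{1-\theta}\|\nh a\|^\theta\,
\|b\|^\theta\|\pa_1b\|^{1-\theta}.$$
\end{lem}

\begin{proof}
Let $r=1/(1-\theta)\geq2$, $a_*(x_1)=\sup_{x_2}|a|$ and
$b_*(x_1)=\|b(x_1,\cdot)\|_{L^2}$. The fundamental theorem of calculus and the
Gagliardo-Nirenberg inequality give
$$\|a_*\|_{L^r}^r\leq r\|a\|_{L^{2r-2}}^{r-1}\|\pa_2a\|
\lesssim\|a\|\|\nh a\|^{r-1},\qquad
\|b_*\|_{L^\infty}^2\leq2\|b\|\|\pa_1b\|.$$
Now use
$\|ab\|\leq\|a_*\|_{L^r}\|b_*\|_{L^2}^{1-2/r}\|b_*\|_{L^\infty}^{2/r}$.
\end{proof}

\section{The lifespan with full dissipation}\label{S3}

\subsection{Proof of Theorem \ref{thm1}}\label{main}
\mbox{}

\smallskip
{\bf Case 1: $3<p<\infty$.} Lemma \ref{local} justifies the computations below for
$0<t<T^\star$. The pressure and the vector potential
$$P=(-\Delta)^{-1}\dive\dive(u\otimes u),\qquad
\Psi=(-\Delta)^{-1}\curl\dive(u\otimes u)$$
are obtained from $u\otimes u$ by the operators $(-\Delta)^{-1}\pa_i\pa_j$. Hence
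\begin{equation}\label{CZ}
\|P\|_{L^p}+\|\Psi\|_{L^p}\lesssim\|u\|_{L^{2p}}^2.
\end{equation}
From $\curl\curl=-\Delta+\nabla\dive$ we get $u\cdot\nabla u+\nabla P=\curl\Psi$.
We use the left side of this identity in the first two equations of \eqref{NS} and
the right side in the third:
\begin{equation}\label{scalar}
\left\{\begin{aligned}
\pa_tu^i-\Delta_\nu u^i+u\cdot\nabla u^i&=-\pa_iP,\qquad i=1,2,\\
\pa_tu^3-\Delta_\nu u^3&=\pa_2\Psi^1-\pa_1\Psi^2.
\end{aligned}\right.
\end{equation}
Only horizontal derivatives appear on the right. Set
$$f=\bigl(|u^i|^{\frac p2}\bigr)_{1\leq i\leq3},\qquad
y=\|f\|_{L^2}^2\approx\|u\|_{L^p}^p,\qquad
D=\sum_{k=1}^3\nu_k\|\pa_kf\|_{L^2}^2\geq\nu_2\|\nh f\|_{L^2}^2.$$
Multiply the $i$-th equation by $|u^i|^{p-2}u^i$, integrate by parts and sum over
$i$. The transport terms vanish because $\dive u=0$. By H\"older's inequality with
exponents $p$, $\frac{2p}{p-2}$, $2$ and by \eqref{CZ},
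\begin{equation}\label{energy}
\frac{y'}p+\frac{4(p-1)}{p^2}D
\lesssim\int(|P|+|\Psi|)\,|u|^{\frac p2-1}|\nh f|\,dx
\lesssim\|u\|_{L^{2p}}^2\,y^{\frac{p-2}{2p}}\Bigl(\frac D{\nu_2}\Bigr)^{\frac12}.
\end{equation}
Ladyzhenskaya's inequality for
$f(\sqrt{\nu_1}x_1,\sqrt{\nu_2}x_2,\sqrt{\nu_3}x_3)$ gives
$$\|u\|_{L^{2p}}^{2p}\approx\|f\|_{L^4}^4
\lesssim(\nu_1\nu_2\nu_3)^{-\frac12}y^{\frac12}D^{\frac32}.$$
So, with $K=\nu_2^p\,\nu_1\nu_2\nu_3$, the right side of \eqref{energy} is at most
$CK^{-\frac1{2p}}y^{\frac{p-1}{2p}}D^{\frac{p+3}{2p}}$. Since $p>3$, Young's
inequality absorbs $D$ and leaves
$$y'\lesssim K^{-\frac1{p-3}}\,y^{1+\frac2{p-3}}.$$
Suppose $T^\star<\infty$. By Lemma \ref{local}, $y$ never vanishes and tends to
infinity as $t\to T^\star$. Dividing by $y^{1+\frac2{p-3}}$ and integrating over
$(0,T^\star)$ gives $y(0)^{-\frac2{p-3}}\lesssim K^{-\frac1{p-3}}T^\star$, which is
\eqref{finite}.

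\smallskip
{\bf Case 2: $p=\infty$.} Here \eqref{infinite} is \eqref{leray}. \qed

\subsection{Proof of Theorem \ref{thm2}}
Fix $T>0$. Following Kato \cite{Kato}, we use a weighted norm,
$\|v\|_*=\sup_{0<t<T}t^{1/4}\|v(t)\|_{L^\infty}$. By \eqref{oseen} and
$\int_0^t(t-t')^{-1/2}(t')^{-1/2}dt'=\pi$,
$$T^{-\frac14}\|Q(v,w)\|_*\leq\|Q(v,w)\|_{L^\infty_T(L^\infty)}
\lesssim\nu_3^{-\frac12}\|v\|_*\|w\|_*.$$
If $\|e^{t\Delta_\nu}u_0\|_*\leq c\,\nu_3^{1/2}T^{-1/4}$, contraction in this norm
solves \eqref{mild} on $(0,T)$. The solution is bounded by the same display, so
$T^\star\geq T$. For every $R>0$, Young's inequality for the heat kernel gives
$$\|e^{t\Delta_\nu}u_0\|_*\leq T^{\frac14}\|u_0\|_{L^\infty(|x|>R)}
+C(\nu_1\nu_2\nu_3)^{-\frac1{12}}\|u_0\|_{L^6(|x|<R)}.$$
Taking first $R$ and then $\nu_1$ large makes this as small as required. \qed

\section{The lifespan with partial dissipation}\label{S4}

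Let $J_n$ be the Fourier projection onto $\{|\xi|\leq n,\ |\xi_3|\geq1/n\}$. In
both theorems $J_nu_0\in L^2$. The Friedrichs system
\begin{equation}\label{Fr}
\pa_tu_n-\Delta_\nu u_n+J_n\PP(u_n\cdot\nabla u_n)=0,\qquad u_n(0)=J_nu_0,
\end{equation}
is an ordinary differential equation in $J_n\PP L^2$ along which the $L^2$ norm does
not increase. So it has a global smooth solution. We estimate this solution
uniformly in $n$, and call it $u$ until we pass to the limit.

\subsection{Proof of Theorem \ref{thm3}}
Replacing $u$ by $\nu_2^{-1}u(t/\nu_2,x)$, we may assume $\nu_2=1\leq\nu_1$. Let
$\theta=1-2\sigma=\max\{\frac12,2\alpha\}$. For $T>0$ define
$$E_j(f)^2=\sup_{t\leq T}|f|_j^2
+\int_0^T\bigl(\nu_1|\pa_1f|_j^2+|\pa_2f|_j^2\bigr)dt,\qquad
m_j(f)^2=\int_0^T|\nh f|_j^2\,dt,$$
and $E=\sum_j2^{j/2}E_j$, $m=\sum_j2^{j/2}m_j$. Then $m_j\leq E_j$. By
Lemma \ref{norm} and Minkowski's inequality, $\sup_{t\leq T}[f]\lesssim E(f)$ and
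$\|[\nh f]\|_{L^2_T}\lesssim m(f)$.

Write $\langle F\rangle=\int_0^T\!\iint|F|\phi_j\,dx\,dz\,dt$, and let $a(t,x,z)$
satisfy $\sup_z[a]\leq M(t)$. Then
\begin{align}
\langle a\,\delta f\,\delta g\rangle&\lesssim
\nu_1^{-\sigma}\|M\|_{L^2_T}\,E_j(f)^{1-\theta}m_j(f)^\theta\,E_j(g),\label{T1}\\
\langle\delta\nh u\,\tau f\,\delta g\rangle&\lesssim
\nu_1^{-\sigma}m_j(u)\,E(f)\,E_j(g).\label{T2}
\end{align}
To see this, apply Lemma \ref{product} to the last two factors on each horizontal
plane, and then H\"older's inequality in $(x_3,z)$. The time integrands are bounded
by $|g|_j^\theta|\pa_1g|_j^{1-\theta}$ times $M|f|_j^{1-\theta}|\nh f|_j^\theta$
and $|\nh u|_j[f]^{1-\theta}[\nh f]^\theta$ respectively. H\"older's inequality in
$t$ concludes, since $\frac12+\frac\theta2+\frac{1-\theta}2=1$.

\smallskip
{\bf Step 1. Estimates of the increments.} Let $g$ be $u$ or $\pa_ku$. It solves
$\pa_tg-\Delta_\nu g+J_n\PP(u\cdot\nabla g+R)=0$, with $R=0$ or
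$R=\pa_ku\cdot\nabla u$ respectively. Apply $\delta$ and test against
$\phi_j\delta g$; the projections drop out. Since $\tau\pa_3g=\pa_z\delta g$,
$$\delta(u\cdot\nabla g)=u\cdot\nabla\delta g+\delta u^3\,\pa_z\delta g
+\delta u^\h\cdot\tau\nh g.$$
The first term contributes nothing. After integration by parts in $z$, the second
contributes
$$-\frac12\iint a\,|\delta g|^2\phi_j\,dx\,dz,\qquad
a=\tau\pa_3u^3+\frac{\delta u^3}z\,\frac{z\phi_j'}{\phi_j}.$$
Here $[a]\leq5[\pa_3u^3]\lesssim[\nh u]$, because $\dive u=0$. Applying \eqref{T1}
to the second and third terms gives
\begin{equation}\label{Eg}
\begin{split}
E_j(g)^2\lesssim{}&|g(0)|_j^2+\langle\delta R\,\delta g\rangle\\
&+\nu_1^{-\sigma}\bigl(m(u)E_j(g)
+m(g)E_j(u)^{1-\theta}m_j(u)^\theta\bigr)E_j(g).
\end{split}
\end{equation}
Again because $\dive u=0$, the term
$R=\pa_ku^\h\cdot\nh u+\pa_ku^3\pa_3u$ is bilinear in $\nh u$ and $\nabla u$. Hence
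$|\delta R|\lesssim|\nh u||\delta\nabla u|+|\delta\nh u||\tau\nabla u|$, and
\eqref{T1}, \eqref{T2} give
\begin{equation}\label{ER}
\langle\delta R\,\delta g\rangle\lesssim\nu_1^{-\sigma}
\bigl(m(u)E_j(\nabla u)+m_j(u)E(\nabla u)\bigr)E_j(g).
\end{equation}

{\bf Step 2. Closing the estimates.} Put $X=E(u)$, $Y=E(\nabla u)$,
$X_0=\|u_0\|_{\BB}$, $Y_0=\|\nabla u_0\|_{\BB}$ and
$\eta=\nu_1^{-\sigma}T^\alpha X^{1-2\alpha}Y^{2\alpha}$. Since
$m_j(u)\leq\min\{E_j(u),T^{1/2}E_j(\nabla u)\}$ and $\theta\geq2\alpha$,
$$m_j(u)\leq E_j(u)^{1-\theta}m_j(u)^\theta
\leq T^\alpha E_j(u)^{1-2\alpha}E_j(\nabla u)^{2\alpha}.$$
By H\"older's inequality, the right side summed against $2^{j/2}$ is at most
$\nu_1^\sigma\eta$. Insert \eqref{ER} in \eqref{Eg} when $g=\pa_ku$, divide by
$E_j(g)\geq|g(0)|_j$, and sum against $2^{j/2}$. We find
$$E_j(u)\leq C\bigl(|u_0|_j+\eta E_j(u)\bigr),\qquad
X\leq C(X_0+\eta X),\qquad Y\leq C(Y_0+\eta Y).$$
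Assume $T^\alpha X_0^{1-2\alpha}Y_0^{2\alpha}\leq\nu_1^\sigma/(6C^2)$. Then the
bounds $X\leq3CX_0$ and $Y\leq3CY_0$ imply $C\eta\leq\frac12$, and therefore
\begin{equation}\label{bounds}
X\leq2CX_0,\qquad Y\leq2CY_0,\qquad E_j(u)\leq2C|u_0|_j.
\end{equation}
The quantities $X,Y$ are continuous in $T$, and at most $CX_0,CY_0$ at $T=0$. So
\eqref{bounds} holds for every such $T$.

\smallskip
{\bf Step 3. Passage to the limit.} By
$\delta(u\otimes u)=\delta u\otimes\tau u+u\otimes\delta u$, Lemmas \ref{norm} and
\ref{product}, and \eqref{bounds}, the sequence $u_n\otimes u_n$ is bounded in
$L^\infty_T(\BB)$. Hence each $\Dv_ju_n$ is bounded in
$L^\infty_T(H^1)\cap{\rm Lip}([0,T];H^{-1})$. Along one subsequence, each of them
converges in $C([0,T];L^2_{\rm loc})$ to a limit in $C([0,T];L^2)$. By the last
bound in \eqref{bounds}, the series $\sum_j\Dv_ju_n$ converges in $L^\infty_T(\BB)$
uniformly in $n$. Thus $u_n\to u$ in $C([0,T];L^2_{\rm loc})$ with
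$u\in C([0,T];\BB)$, and $\Dv_j(u_n\otimes u_n)\rightharpoonup\Dv_j(u\otimes u)$ in
$L^2$. So $u$ solves \eqref{NS}, and it satisfies \eqref{bounds} by Fatou's lemma.
It is a strong solution, whence $T^\star\geq T$. \qed

\subsection{Proof of Theorem \ref{thm4}}
We follow the energy method of \cite{HL}, with a single commutator of Kato-Ponce
type \cite{KP}. Let $\Lambda=(1-\Delta_\h)^{s/2}$. Its symbol $\lambda$ satisfies
$|\lambda(\xi+\zeta)-\lambda(\zeta)|\lesssim|\xi|^s+|\xi|(1+|\zeta|)^{s-1}$.
Functions in $H^{s-1}(\R^2)$ have integrable Fourier transform, so Young's
inequality gives
$$\|\Lambda(ab)-a\Lambda b\|_{L^2_\h}\lesssim\|a\|_{H^s_\h}\|b\|_{H^{s-1}_\h}.$$
Let $N=\|\Lambda u\|_{L^2}$ and $G=\|\Lambda\pa_3u\|_{L^2}$, so that
$[\Lambda u]^2\leq2NG$. Test \eqref{Fr} against $\Lambda^2u$. Since
$\int(u\cdot\nabla\Lambda u)\cdot\Lambda u\,dx=0$, only the commutator remains:
$$\tfrac12(N^2)'+\nu_3G^2
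\lesssim\int_\R\|u\|_{H^s_\h}^2\|\nabla u\|_{H^{s-1}_\h}\,dx_3
\lesssim N^{\frac32}G^{\frac12}(N+G).$$
Thus $(N^2)'+\nu_3G^2\lesssim\nu_3^{-1/3}N^{10/3}+\nu_3^{-3}N^6$. It follows that
$N^2+\nu_3\int_0^tG^2\,dt'\leq2\|\Lambda u_0\|_{L^2}^2$ up to the stated time $T$.
In particular $u_n$ is bounded in $L^\infty_T(L^2)\cap L^2_T(H^1)$, and the
Aubin-Lions lemma yields a solution with the same bounds.

Every solution $u$ in the stated class satisfies
$\|u\|_{L^\infty}+\|\nh u\|_{L^\infty}\lesssim[\Lambda u]\in L^4(0,T)$. The
difference $v$ between $u$ and another such solution therefore lies in $L^2_T(H^1)$,
with $\pa_tv\in L^2_T(H^{-1})$. Integrating by parts in $x_3$, we get
\begin{align*}
\frac12\frac d{dt}\|v\|_{L^2}^2+\nu_3\|\pa_3v\|_{L^2}^2
&=-\int(v\cdot\nabla u)\cdot v\,dx\\
&\lesssim[\Lambda u]\,\|v\|_{L^2}\bigl(\|v\|_{L^2}+\|\pa_3v\|_{L^2}\bigr).
\end{align*}
Young's and Gronwall's inequalities give $v=0$. \qed

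\end{document}
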